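\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact Localization of Non-Abelian Supersymmetric Gauge Theory on the Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We study non-Abelian ${\cal N}{=}(2,2)$ supersymmetric gauge theory on an arbitrary polygon decomposition of a closed Riemann surface. We first solve the descent equations on the graph by local gauge-invariant operators. This provides the $Q$-closed compensator for the zero modes of the edge fermions, whose construction was left open by Matsuura and Ohta. We then evaluate the path integral with these operators inserted, for any compact connected gauge group and at any coupling. The two scalar fields are integrated independently, and the flat directions are regulated by a supersymmetric insertion of bounded bandwidth. We prove that the integral converges and equals a sum over regular weights, with no lattice artifact. The points where the Vandermonde measure is singular are shown to contribute zero. For $U(N)$, the partition function of two-dimensional Yang-Mills theory is an exact correlator on every graph with at least two faces. For $SU(N)$ with coprime 't~Hooft flux and a small admissibility bound, the formula also holds when the scalar fields are complex conjugate.

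\newpage

\section{Introduction}

Supersymmetric gauge theories have observables that can be calculated at arbitrary coupling. The usual tool is localization, which is often applied to a path integral that has no independent definition. A lattice model with an exact supercharge is a finite-dimensional integral, so that each step of the argument can in principle be controlled. Exact values obtained in this way are also natural benchmarks for non-perturbative studies. (See \cite{CKU} for a review of lattice supersymmetry and \cite{OT} for an early use of localization on the lattice.)

For two-dimensional ${\cal N}{=}(2,2)$ Yang-Mills theory, Sugino found a lattice action with compact link variables and one exact supercharge $Q$ \cite{Sugino1,Sugino2}. Its unphysical vacua are removed by an admissibility condition \cite{Sugino2} or by a moment map with a pole \cite{MS}. Matsuura, Misumi and Ohta extended the model to polygon decompositions of a surface $\Sigma_h$ of genus $h$ \cite{MMO1} and applied localization to it \cite{MMO2}. Operators that cancel its $U(1)_A$ anomaly were introduced in \cite{KMMO}.

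The closest predecessor of this work is the paper of Matsuura and Ohta \cite{MO}, who described the model in terms of incidence matrices. In the Abelian theory they absorbed the fermion zero modes by two $Q$-closed compensators $\cO_{\eta\chi}$ and $\cO_{\lambda\lambda}$, and found that the expectation value of a function of the scalar field is the sum of its values at the integers. In the non-Abelian theory they expanded around diagonal saddle points and obtained an integral over Cartan zero modes with the measure $\prod_{\alpha>0}\alpha(\phi)^{2-2h}$.

Two problems prevent one from extracting a number from this integral. The first is that no gauge-invariant $Q$-closed version of $\cO_{\lambda\lambda}$ was available, and its construction is posed as an open problem in \cite{MO}. The second is that the expansion fails on the walls $\alpha(\phi)=0$. The measure has poles there for $h\geq2$, and all the irreducible flat gauge fields lie there.

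In this paper, we solve both problems. We construct the compensator together with the descendants of every invariant polynomial, and we evaluate their correlators without a saddle point expansion. For $U(N)$, the simplest case of the result is
\begin{equation}
\Bigl\la \cF(\Phi)\,e^{-\frac1{g^2}\cO_{\eta\chi}}e^{-i\cO_{\lambda\lambda}}\Bigr\ra
={\cal N}\sum_{n_1>\cdots>n_N}\ \prod_{i<j}(n_i-n_j)^{2-2h}\,\cF_0(n),
\label{intro}
\end{equation}
where $n_i\in\mathbb Z$, the constant ${\cal N}$ is explicit, and $\cF_0$ is the value of $\cF$ on constant fields. The Fourier transform of $\cF$ must be supported in a ball whose radius is proportional to the number of faces. The precise statement for a general group is Eq.~\eqref{main}.

Several ingredients come from the study of flat connections. As differential forms, our operators are many-vertex versions of the forms built by Jeffrey \cite{Jeffrey} and Huebschmann \cite{Huebschmann} from the Bott-Shulman-Stasheff construction \cite{BSS}. The quadratic case also underlies group-valued moment maps \cite{AMM}. The deformation $\cO_{\eta\chi}$ and the continuum counterpart of the sum \eqref{main} are due to Witten \cite{Witten} (see also \cite{BT,NS}). His formulas for intersection pairings were proved by Jeffrey and Kirwan \cite{JK} and by Meinrenken \cite{Meinrenken}. We borrow from \cite{Martin,JK} the idea of passing to the maximal torus and using periodicity. What is new here is the realization of these forms as local observables of the Sugino model, and the proof that its path integral converges and takes the continuum value on a finite graph.

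The paper is arranged as follows. Sec.~\ref{sec:model} fixes the model and our assumptions. In Sec.~\ref{sec:descent}, we solve the descent equations and explain why the compensator must contain a branch cut or a similar singularity. In Sec.~\ref{sec:loc}, we state and prove the localization formula. Sec.~\ref{sec:app} applies it to Yang-Mills theory and to complex scalar fields, and Sec.~\ref{sec:concl} discusses what remains open. The assumptions on the moment map are verified in the Appendix.

\section{Non-Abelian Gauge Theory on the Graph}
\label{sec:model}

\subsection{Definition of the model}

We divide a closed, connected and oriented surface $\Sigma_h$ into polygons. The sets $V$, $E$ and $F$ of vertices, directed edges and faces have $n_V$, $n_E$ and $n_F$ elements, and $\chi_h=n_V-n_E+n_F=2-2h$. The edge $e$ runs from $s(e)$ to $t(e)$. The incidence matrices act as
\begin{equation}
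(Lx)^e=x^{t(e)}-x^{s(e)},\qquad (\check L^Tx)^f=\sum_{e\in\partial f}\pm x^e ,
\end{equation}
where the sign compares the directions of $e$ and $\partial f$. Each face has a representative vertex $v(f)$ on its boundary.

Let $G\subset U(N)$ be a compact connected group and $\g$ the space of its Hermitian generators, with $\la X,X'\ra=\Tr XX'$ and $|X|^2=\la X,X\ra$. Let $T$ be a maximal torus, $\tor$ its Cartan subalgebra and $\mathfrak W$ the Weyl group. We write $r$ for the rank, $p$ for the number of positive roots, $n_G=r+2p$ for the dimension, and
\begin{equation}
\begin{gathered}
\Delta(\phi)=\prod_{\alpha>0}\alpha(\phi),\qquad
\Lambda=\{k\in\tor\,|\,e^{ik}=1\},\\
\Lambda^*=\{w\in\tor\,|\,\la w,\Lambda\ra\subset2\pi\mathbb Z\}.
\end{gathered}
\end{equation}
An element $\phi\in\tor$ is regular if $\Delta(\phi)\ne0$. The set of regular dominant weights is denoted by $\Lambda^*_+$.

The fields are $\Phi^v,\bar\Phi^v,\eta^v$ on the vertices, $U^e\in G$ and $\lambda^e$ on the edges, and $Y^f,\chi^f$ on the faces. In the conventions of \cite{MO},
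\begin{equation}
\begin{aligned}
&Q\Phi^v=0, && Q\bar\Phi^v=2\eta^v,\qquad Q\eta^v=\tfrac i2[\Phi^v,\bar\Phi^v],\\
&QU^e=i\lambda^eU^e, && Q\lambda^e=-(L_U\Phi)^e+i\lambda^e\lambda^e,\\
&Q\chi^f=Y^f, && QY^f=i[\Phi^{v(f)},\chi^f],
\end{aligned}
\label{Q}
\end{equation}
with $(L_U\Phi)^e=U^e\Phi^{t(e)}(U^e)^{-1}-\Phi^{s(e)}$. The action is
\begin{equation}
S=-\frac1{2g^2}Q\Tr\Bigl\{\sum_v\tfrac i2\eta^v[\Phi^v,\bar\Phi^v]
+\sum_e(L_U\bar\Phi)^e\lambda^e+\sum_f\chi^f\bigl(Y^f-2\mu(P^f)\bigr)\Bigr\},
\label{action}
\end{equation}
where $P^f$ is the holonomy around $f$ starting from $v(f)$. We allow an 't~Hooft flux by multiplying $P^f$ on one face by a central element $\zeta=e^{iy_\zeta}$, $y_\zeta\in\tor$, and we put $\zeta^w=e^{i\la w,y_\zeta\ra}$ for $w\in\Lambda^*$. The action of \cite{MO} is the case $G=U(N)$, $\zeta=1$.

\subsection{Conditions on the moment map}

The moment map is defined on the admissible plaquettes $P=e^{i\Theta}$, $\Theta\in D$. Here $D\subset\g$ is a bounded invariant open set, star-shaped about $0$, on which the exponential map is a diffeomorphism onto its image. The Boltzmann weight is zero if some plaquette is not admissible. We assume the following.
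\begin{itemize}
\item[(M1)] The map $\Theta\mapsto\mu(e^{i\Theta})=\Theta+O(\Theta^2)$ is an equivariant diffeomorphism from $D$ onto $\g$.
\item[(M2)] The first derivatives of $\mu$ and $\Theta$ with respect to $P$ are bounded by a polynomial in $|\mu|$.
\item[(M3)] There are an invariant norm $\|\cdot\|$ on $\g$ and a constant $C$ such that $\la\Theta,\mu\ra\ge\|\mu\|-C$.
\end{itemize}
The Appendix checks these conditions for Sugino's moment map, for a moment map available for every $G$, and for the $U(N)$ moment map $\mu=2\tan(\Theta/2)$ of \cite{MS}. In the last case only a set of measure zero is excluded.

We denote the dual norm by $\|\cdot\|_*$. Since $\|\mu\|\to\infty$ at the boundary of $D$, (M3) gives $\|\Theta\|_*\geq1$ there. Hence
\begin{equation}
\{y\in\g\,|\,\|y\|_*<1\}\subset D .
\label{ball}
\end{equation}

\subsection{Fields as differential forms}

We identify $\lambda^e$ with $-i\,dU^e(U^e)^{-1}$ and $2\eta^v$ with $d\bar\Phi^v$. Then $Q=d+\iota_\Phi$, where $\iota_\Phi$ is the contraction with the infinitesimal gauge transformation generated by $\Phi$. Gauge-invariant operators are equivariant differential forms. We use three standard facts about them \cite{BGV,GS}.
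\begin{itemize}
\item[(F1)] For an equivariant homotopy $H_x$, $0\le x\le1$, the operator $K=\int_0^1dx\,\iota_{\partial_x}H^*$ satisfies $QK+KQ=H_1^*-H_0^*$.
\item[(F2)] A Thom form on an oriented equivariant open disc bundle is a $Q$-closed form, polynomial in $\Phi$ and of equivariant degree equal to the rank, with compact support along the fibers and fiber integral one. Two Thom forms differ by $Q$ of a polynomial form with compact support along the fibers.
\item[(F3)] Let $T$ act on a closed oriented manifold $M$, and let $M_0$ be the zero set of the vector field of $\phi\in\tor$. An invariant form with $(d+\iota_\phi)I=0$ satisfies $\int_MI=\int_{M_0}I/e(\phi)$, where $e$ is the equivariant Euler form of the normal bundle. If this bundle is equivariantly trivial with weights $a_j$, then $e(\phi)=\pm\prod_j(a_j(\phi)/2\pi)$.
\end{itemize}

\section{Descent Operators on the Graph}
\label{sec:descent}

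Let $W$ be an invariant polynomial on $\g$, with gradient $W'$ and Hessian $W''$. Starting from $\cO_W^{(0)v}=W(\Phi^v)$, we construct gauge-invariant operators on single edges and single faces that satisfy
\begin{equation}
Q\cO_W^{(1)}=-L\,\cO_W^{(0)},\qquad Q\cO_W^{(2)}=\check L^T\cO_W^{(1)} .
\label{descent}
\end{equation}

\subsection{Transgression formulas}

Consider a fermionic composite field $a$ in the adjoint representation at a vertex $v$, so that $Q^2a=i[\Phi^v,a]$. We define
\begin{equation}
\Phi(a)=\Phi^v-Qa+iaa,\qquad Q_a=Q-i[a,\cdot\,\},
\end{equation}
where the bracket is the graded commutator. Direct differentiation gives
\begin{equation}
Q_a\Phi(a)=0,\qquad \partial\Phi(a)=-Q_a\partial a
\end{equation}
for the derivative $\partial$ with respect to a parameter in $a$. On invariant expressions $Q$ acts as $Q_a$. Therefore, with $W'$ and $W''$ evaluated at $\Phi(a)$,
\begin{equation}
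\begin{split}
\partial W(\Phi(a))&=-Q\la W',\partial a\ra,\\
\partial_1\la W',\partial_2a\ra-\partial_2\la W',\partial_1a\ra&=-Q\,W''(\partial_1a,\partial_2a).
\end{split}
\label{infinitesimal}
\end{equation}

For two such fields $a,a'$ at the same vertex, we put
\begin{align}
\omega_1(a,a')&=\int_0^1dx\,\bigl\la W'\bigl(\Phi(a+x(a'-a))\bigr),a'-a\bigr\ra,\\
\omega_2(a,a')&=\int_{x,x'\ge0,\ x+x'\le1}dx\,dx'\,W''\bigl(\Phi(xa+x'a')\bigr)(a,a').
\end{align}
Integrating \eqref{infinitesimal} over the segment and over the triangle, we obtain
\begin{align}
Q\omega_1(a,a')&=W(\Phi(a))-W(\Phi(a')),\label{seg}\\
-Q\omega_2(a,a')&=\omega_1(0,a)+\omega_1(a,a')-\omega_1(0,a').\label{tri}
\end{align}

\subsection{Solution of the descent equations}

For the holonomy $U$ along a path from a vertex $s$ to a vertex $t$, let $\lambda_U=-i(QU)U^{-1}$ and
\begin{equation}
\cO^{(1)}_W[U]=\omega_1(0,\lambda_U).
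\end{equation}
The transformation \eqref{Q} gives $Q\lambda_U=\Phi^s-U\Phi^tU^{-1}+i\lambda_U\lambda_U$. It follows that
\begin{equation}
\Phi(\lambda_U+UaU^{-1})=U\Phi(a)U^{-1}
\label{cov}
\end{equation}
for any $a$ at $t$. With $a=0$, \eqref{seg} shows that $\cO_W^{(1)e}=\cO_W^{(1)}[U^e]$ solves the first equation of \eqref{descent}. Since $\lambda_{UU'}=\lambda_U+U\lambda_{U'}U^{-1}$, \eqref{cov} also gives
\begin{equation}
\omega_1(\lambda_U,\lambda_{UU'})=\cO^{(1)}_W[U'].
\label{shift}
\end{equation}
In particular, $U'=U^{-1}$ yields $\cO^{(1)}_W[U^{-1}]=-\cO^{(1)}_W[U]$.

We next consider a face. Let $U_1,\ldots,U_n$ be the edge variables along its boundary, inverted when the edge is traversed backwards, and let $a_j=\lambda_{U_1\cdots U_j}$. Summing \eqref{tri} over $j$ and using \eqref{shift}, we find
\begin{equation}
-Q\sum_{j=2}^n\omega_2(a_{j-1},a_j)=(\check L^T\cO^{(1)}_W)^f-\cO^{(1)}_W[P^f].
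\label{fan}
\end{equation}
The constant central factor $\zeta$ does not affect this equation.

The last term is $Q$-closed because the path is closed. On admissible plaquettes it is an equivariant form in $\Theta\in D$, and its pullback to $\Theta=0$ vanishes. If $K$ is the operator of (F1) for the homotopy $\Theta\mapsto x\Theta$, then
\begin{equation}
\cB_W(\Theta)=K\cO_W^{(1)}[e^{i\Theta}]\quad\text{satisfies}\quad Q\cB_W(\Theta)=\cO_W^{(1)}[e^{i\Theta}].
\end{equation}
Thus the second equation of \eqref{descent} is solved by
\begin{equation}
\cO_W^{(2)f}=\cB_W(\Theta^f)-\sum_{j=2}^n\omega_2(a_{j-1},a_j).
\label{O2}
\end{equation}

Each edge occurs twice with opposite signs in the boundaries of the faces. Hence the surface operator and the loop operators,
\begin{equation}
\cO_W=\sum_f\cO_W^{(2)f},\qquad \cO_W(C)=\sum_{e\in C}\pm\cO_W^{(1)e},
\end{equation}
are $Q$-closed, where $C$ is any closed loop on the graph.

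\subsection{The non-Abelian compensator}

For $W_0=\frac12\Tr\Phi^2$ the integrals above are elementary. We have $\omega_2(a,a')=\frac12\Tr aa'$ and
\begin{equation}
\cO_{W_0}^{(1)}[U]=\tfrac12\Tr(\Phi^s+U\Phi^tU^{-1})\lambda_U-\tfrac i6\Tr\lambda_U^3 .
\label{O1quad}
\end{equation}
The compensator $\cO_{\lambda\lambda}\equiv\cO_{W_0}$ is therefore
\begin{equation}
\cO_{\lambda\lambda}=\sum_f\Tr\Bigl\{\Phi^{v(f)}\Theta^f-\frac12\sum_{j<k}\lambda_j\lambda_k
-\frac i2\int_0^1dx\,\Theta^f\psi_x^f\psi_x^f\Bigr\}.
\label{comp}
\end{equation}
Here $\lambda_j=a_j-a_{j-1}$, with $a_0=0$, is the fermion of the $j$-th edge of $f$ transported to $v(f)$, and
\begin{equation}
\psi_x^f=\int_0^xdx'\,e^{ix'\Theta^f}(Q\Theta^f)e^{-ix'\Theta^f}.
\end{equation}
For $G=U(1)$ the last term vanishes and \eqref{comp} has the form proposed in \cite{MO}. On a square lattice its classical continuum limit is $\int d^2x\Tr(\Phi F_{12}-\lambda_1\lambda_2)$.

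We will need the restriction to $U^e\in T$ and $\Phi^v=\phi\in\tor$. All the fields $a$ above then have $\Phi(a)=\phi$, so that
\begin{equation}
\cO_W^{(1)e}=\la W'(\phi),\lambda^e\ra,\qquad
\cO_W^{(2)f}=\la W'(\phi),\Theta^f\ra-\frac12\sum_{j<k}W''(\phi)(\lambda_j,\lambda_k).
\label{torus}
\end{equation}
If the plaquettes are held fixed, $\lambda$ is a cocycle. Let $\lambda_0^I$ be its periods over a symplectic basis of cycles $C_1,\ldots,C_{2h}$. Then
\begin{equation}
\frac12\sum_f\sum_{j<k}W''(\lambda_j,\lambda_k)=\sum_{l=1}^hW''(\lambda_0^{2l-1},\lambda_0^{2l}).
\label{bilinear}
\end{equation}
To see this, represent two real cocycles $c,c'$ by closed one-forms with the same profile along each edge. Stokes' theorem gives $\int_fc\wedge c'=\frac12\sum_{j<k}(c_jc'_k-c'_jc_k)$, and the sum over $f$ is evaluated by the Riemann bilinear relation.

This formula shows that $\cO_{\lambda\lambda}$ is not $Q$-exact. Take $h\ge1$ and $\zeta=1$, and set all the fields except $U$ and $\lambda$ to zero, so that $Q=d$. By \eqref{bilinear}, $\cO_{\lambda\lambda}$ has non-zero periods on the torus $T^{2h}$ of flat $T$-valued gauge fields, which an exact form cannot have.

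If $G$ is non-Abelian, some of these periods are over two-cycles in $(G_{\rm ss})^E$, where $G_{\rm ss}$ is the semisimple subgroup. Since $H^2((G_{\rm ss})^E;\mathbb R)=0$, a $Q$-closed operator that is smooth for all values of the link variables has zero periods on them. Thus no such operator, and in particular no polynomial in the link variables, is cohomologous to $\cO_{\lambda\lambda}$. The logarithm in \eqref{comp} avoids this obstruction, and its cut lies where the Boltzmann weight vanishes.

\section{Localization in the Non-Abelian Theory}
\label{sec:loc}

\subsection{The path integral and its value}

We treat the two scalar fields as independent variables, as in \cite{MMO2}, and use the contour
\begin{equation}
\Phi^v\in\g,\qquad \bar\Phi^v=iX^v\quad(X^v\in\g),\qquad Y^f\in i\g .
\label{contour}
\end{equation}
A real $\Phi$ is also what the Poisson summation in the Abelian calculation of \cite{MO} requires. The choice $\bar\Phi=\Phi^\dagger$ is discussed in Sec.~\ref{sec:complex}. We make the following insertions.

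The first is the compensator for $\eta$ and $\chi$ suggested in \cite{MO}, with a quadratic superpotential,
\begin{equation}
\cO_{\eta\chi}=im\,Q\sum_f\Tr\chi^f\bar\Phi^{v(f)},\qquad m>0 .
\end{equation}

The second is $\cP e^{-i\cO_W}$, where $\cP$ is a product of loop operators for arbitrary invariant polynomials, and
\begin{equation}
W=\tfrac12\Tr\Phi^2+\sum_jz_jW_j .
\end{equation}
The finitely many $z_j$ are formal parameters. That is, $e^{-i\cO_{\lambda\lambda}}$ is kept as an exponential, and the expansion in $z_j$ generates insertions of the $\cO_{W_j}$.

The third is a gauge-invariant Schwartz function $\cF(\Phi)=\int dJ\,\hat\cF(J)e^{i\la J,\Phi\ra}$ on $\g^V$, which is automatically $Q$-closed. We require
\begin{equation}
\operatorname{supp}\hat\cF\subset\Bigl\{J\,\Big|\,\sum_v\|J^v\|_*\le b\Bigr\}\quad\text{for some }b<n_F .
\label{band}
\end{equation}
Multiplication by a polynomial preserves this condition, so the vertex operators are included. We write $\cF_0(\phi)=\cF(\phi,\ldots,\phi)$. The origin of a bound of this type is visible for $U(1)$, where an admissible field can carry a total flux of at most order $n_F$.

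The unnormalized correlator is
\begin{equation}
Z=\int\mathcal DU\,\mathcal D\lambda\,\mathcal DX\,\mathcal D\eta\int\mathcal D\Phi\,\mathcal DY\,\mathcal D\chi\ \cF\,\cP\,
e^{-S-\frac1{g^2}\cO_{\eta\chi}-i\cO_W}.
\label{Z}
\end{equation}
The integral is oscillatory, and the inner integration is performed first. All measures and volumes refer to $\la\cdot,\cdot\ra$, with $\mathcal D\eta$ normalized as the Berezin measure of $dX=-2i\eta$. The symbol $\doteq$ means equality up to a power of $i$ fixed by the ordering and orientation conventions.

To state the result, let $\phi_w=w+O(z)\in\tor$ be the unique formal solution of
\begin{equation}
W'(\phi_w)=w\qquad(w\in\tor).
\end{equation}
From now on $W''$ denotes the Hessian on $\tor$. Let $[\cP]_\phi$ be the normalized Berezin average of the restriction \eqref{torus} of $\cP$ over the zero modes $\lambda_0^I$, with the weight $\exp\bigl(i\sum_lW''(\phi)(\lambda_0^{2l-1},\lambda_0^{2l})\bigr)$.

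\medskip
\noindent{\it Assume (M1)--(M3) and \eqref{band}. For every graph and all $g,m>0$, the inner and the outer integral in \eqref{Z} each converge absolutely at every order in $z_j$, and}
\begin{equation}
Z={\cal N}\sum_{w\in\Lambda^*_+}\zeta^{-w}\,\Delta(\phi_w)^{\chi_h}\,\bigl(\det W''(\phi_w)\bigr)^{h-1}\,\cF_0(\phi_w)\,[\cP]_{\phi_w},
\label{main}
\end{equation}
{\it where}
\begin{equation}
{\cal N}\doteq(2\pi)^{n_G(n_V+n_F)}(\vol G)^{n_V}\bigl((2\pi)^p\vol T\bigr)^{-\chi_h}.
\label{norm}
\end{equation}

For $G=U(N)$, $\zeta=1$, $z_j=0$ and $\cP=1$, this is \eqref{intro}. The rest of this section is the proof.

\subsection{Convergence and deformation of the action}
\label{sec:conv}

The face fields enter only through $\frac1{2g^2}Q\Tr\chi^f(Y^f-2\cE^f)$, with $\cE^f=\mu(P^f)-mX^{v(f)}$. Their integral is, up to a sign, $(2\pi)^{n_G}$ times the Mathai-Quillen form \cite{MQ}
\begin{equation}
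\tau(\cE)=\Bigl(\frac{g^2}{2\pi}\Bigr)^{n_G/2}e^{-|\cE|^2/2g^2}\int d\chi\,
\exp\Bigl\{\frac{\la\chi,d\cE\ra}{g^2}-\frac{\la\chi,i[\Phi,\chi]\ra}{2g^2}\Bigr\}.
\label{MQ}
\end{equation}
This form is $Q$-closed, and we orient $d\chi$ so that its integral over $\cE\in\g$ is one.

We choose a spanning tree $\cT\subset E$ with a root $o$, and let $U_f$ be the holonomy from $v(f)$ to $o$ along $\cT$. Consider the family of forms
\begin{equation}
I=\cF\,\cP\,e^{-i\cO_W+Q\nu}\prod_f\tau(\cE^f),
\label{family}
\end{equation}
with
\begin{align}
\nu&=i\sum_e\beta_e\la(L_UX)^e,\lambda^e\ra-\sum_v\kappa_v\la dX^v,i[\Phi^v,X^v]\ra,\\
\cE^f&=\mu(P^f)-m\bigl\{(1-u)X^{v(f)}+u\,U_fX^oU_f^{-1}\bigr\}.
\end{align}
At $\beta_e=1/2g^2$, $\kappa_v=1/8g^2$ and $u=0$, we have $Z\doteq(2\pi)^{n_Gn_F}\int_{U,X}\int d\Phi\,I$. We keep $\beta_e=1/2g^2$ on $\cT$, and allow any $\beta_e\ge0$ off $\cT$, any $\kappa_v\ge0$ and $0\le u\le1$.

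As a function of $\Phi$, each component of $I$ is a polynomial times
\begin{equation}
\cF(\Phi)\exp\Bigl\{-i\la J,\Phi\ra-\sum_v\kappa_v\bigl|i[\Phi^v,X^v]\bigr|^2\Bigr\},
\label{Phidep}
\end{equation}
where now $J=J(U,X)$ is given by
\begin{equation}
\la J,\Phi\ra=\sum_f\la\Theta^f,\Phi^{v(f)}\ra+\sum_e\beta_e\la(L_UX)^e,(L_U\Phi)^e\ra .
\end{equation}
The key observation is that the commutator term is constant along the lines $\Phi+\mathbb RX$. Integrating first along these lines and using \eqref{band}, we see that $\int d\Phi\,I$ vanishes unless
\begin{equation}
\sum_e\beta_e|(L_UX)^e|^2+\sum_f\la\Theta^f,X^{v(f)}\ra\le b\,x,\qquad x\equiv\max_v\|X^v\| .
\label{support}
\end{equation}

Let us estimate $X$ on this set. We put $\ell^2=\sum_{e\in\cT}|(L_UX)^e|^2$ and $|\cE|^2=\sum_f|\cE^f|^2$, and denote by $C$ constants independent of the fields and of the deformation parameters. Since $D$ is bounded, \eqref{support} implies $\ell\le C\sqrt x$. Parallel transport along the tree preserves the norm, and so
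\begin{equation}
\|X^v\|\ge x-C\ell,\qquad |\mu(P^f)-mX^{v(f)}|\le|\cE|+C\ell .
\end{equation}
Together with (M3), these inequalities give
\begin{equation}
m\la\Theta^f,X^{v(f)}\ra\ge\|\mu(P^f)\|-C(1+|\cE|+\ell)\ge mx-C(1+|\cE|+\ell).
\end{equation}
Summing over the faces and returning to \eqref{support}, we find $(n_F-b)x\le C(1+|\cE|+\sqrt x)$. Because $b<n_F$, we conclude that
\begin{equation}
|X|+\sum_f|\mu(P^f)|\le C(1+|\cE|).
\label{estimate}
\end{equation}

By (M2), $\int d\Phi\,I$ is bounded by $e^{-|\cE|^2/2g^2}$ times a polynomial in $|X|$ and $|\mu|$, where $|\mu|^2=\sum_f|\mu(P^f)|^2$. The estimate \eqref{estimate} turns this into Gaussian decay in both $X$ and $\mu$. This proves the convergence.

It also excludes boundary terms. The derivative of $I$ with respect to $\beta_e$ or $\kappa_v$ is $Q\Xi$ with $\Xi=(\partial\nu)I$. The derivative with respect to $u$ is $Q$-exact by (F1). In each case $\Xi$ has the structure \eqref{Phidep} and contains the same Gaussian in $\cE$, so $\int d\Phi\,\Xi$ has the same decay, locally uniformly in the parameters. The top component of $\int d\Phi\,Q\Xi$ is that of $d\int d\Phi\,\Xi$. Its integral vanishes by Stokes' theorem, applied with a cutoff in $|X|^2+|\mu|^2$ that is then removed. Thus $Z$ is constant throughout the family \eqref{family}.

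We make one more deformation. For $0<\delta\le1$, replace $\tau(\cE^f)$ by
\begin{equation}
\tau\Bigl(\frac{\cE^f}{1-u'|\cE^f|^2/\delta^2}\Bigr),\qquad 0\le u'\le1,
\end{equation}
extended by zero where the denominator is not positive. The new argument is at least as large as $\cE^f$, and its first derivatives are bounded by a polynomial in its size. The same reasoning therefore applies. At $u'=1$ we obtain a smooth form $\tau_\delta(\cE^f)$ supported in $|\cE^f|\le\delta$.

\subsection{Gauge fixing on the spanning tree}

We now use $\tau_\delta$, and choose $u=1$, $\beta_e=0$ off $\cT$, $\kappa_v=0$ for $v\ne o$, and $\kappa_o=\kappa$. We change variables from $X^v$ to $X\equiv X^o$ and $\xi^e=(L_UX)^e$, $e\in\cT$, with unit Jacobian. The variables $\xi^e$ occur only in the factor
\begin{equation}
\exp\frac i{2g^2}\sum_{e\in\cT}\Bigl\{\la d\xi^e,\lambda^e\ra+\la\xi^e,-(L_U\Phi)^e+i\lambda^e\lambda^e\ra\Bigr\}.
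\end{equation}
The Berezin integral over $d\xi^e$ sets $\lambda^e=0$. The integral over $\xi^e$ then sets $(L_U\Phi)^e=0$ by Fourier inversion, which applies because the rest of the integrand is a Schwartz function of $\Phi$. The powers of $g$ cancel and leave $(2\pi)^{n_G}$ for each edge of $\cT$.

By gauge invariance we may put $U^e=1$ on $\cT$, at the cost of $(\vol G)^{n_V-1}$. The remaining edges form a set $E'$ with $n_F+2h-1$ elements, and all the $\Phi^v$ are equal to one matrix $\phi$. We arrive at
\begin{equation}
Z\doteq c_1\int_{G^{E'}\times\g}\int_\g d\phi\,\cF_0(\phi)\,I_1(\phi)\,e^{-\kappa Q\la dX,i[\phi,X]\ra},
\label{reduced}
\end{equation}
where $c_1=(2\pi)^{n_G(n_F+n_V-1)}(\vol G)^{n_V-1}$ and
\begin{equation}
I_1=\cP\,e^{-i\cO_W}\prod_f\tau_\delta\bigl(\mu(P^f)-mX\bigr).
\end{equation}

\subsection{Abelianization}

By \eqref{estimate}, the $\phi$-integral in \eqref{reduced} vanishes outside a ball in $X$ that depends neither on $\kappa$ nor on $\delta$. We may thus insert a smooth invariant function $\vartheta(X)$ of compact support that equals one on any fixed larger ball. The form $\vartheta I_1$ has compact support. The integral then converges absolutely in all variables jointly, and we can integrate over $\phi$ last. The Weyl integration formula replaces $\int_\g d\phi$ by
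\begin{equation}
\frac{\vol G}{|\mathfrak W|\vol T}\int_\tor d\phi\,\Delta(\phi)^2 .
\end{equation}

Let $X_\alpha\in\mathbb R^2$ be the component of $X$ in the root plane of $\alpha>0$. For $\phi\in\tor$ and a suitable fixed orientation of these planes,
\begin{equation}
e^{-\kappa Q\la dX,i[\phi,X]\ra}=\prod_{\alpha>0}e^{-\kappa\alpha(\phi)^2|X_\alpha|^2}\bigl(1+2\kappa\,\alpha(\phi)\,d^2X_\alpha\bigr).
\end{equation}
For regular $\phi$ and $\kappa\to\infty$, this form tends to $(2\pi)^p/\Delta(\phi)$ times the delta form of $\tor\subset\g$. Its integral against $\vartheta I_1$ is bounded, uniformly in $\kappa$, by a polynomial in $|\phi|$ times $\prod_{\alpha>0}(1+|\alpha(\phi)|^{-1})$. After multiplication by $\Delta^2\cF_0$, this bound is integrable also near the walls. Since $Z$ does not depend on $\kappa$, dominated convergence gives
\begin{equation}
Z\doteq c_2\int_{G^{E'}\times\tor}\int_\tor d\phi\,\Delta(\phi)\cF_0(\phi)\,\vartheta\,I_1(\phi),\qquad
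c_2=\frac{(2\pi)^p\vol G}{|\mathfrak W|\vol T}\,c_1 .
\label{abel}
\end{equation}
Note that the link variables are still $G$-valued and that one power of $\Delta$ has survived.

We next remove $\vartheta$. By (M1), we can parametrize $X\in\tor$ as $mX=\mu(e^{iy})$ with $y\in D\cap\tor$. Fix $b'$ with $b/n_F<b'<1$ and put
\begin{equation}
D'=\{y\in\tor\,|\,\|y\|_*<b'\}.
\end{equation}
By \eqref{ball}, the closure of $D'$ lies in $D$, and we can choose $\vartheta=1$ on it.

The orthogonal projection onto $\tor$ is an average over $T$ and does not increase $\|\cdot\|_*$. Hence the Fourier transform of $\cF_0|_\tor$, multiplied by any polynomial, is supported in $\|\cdot\|_*\le b$. On the support of $\vartheta I_1$ we have $\Theta^f=y+O(\delta)$ uniformly, and the frequency of $I_1$ in $\phi$ is $n_Fy+O(\delta)$. For small $\delta$, the $\phi$-integral is therefore supported in a compact subset of $D'$. We drop $\vartheta$ and integrate $y$ over $D'$.

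\subsection{Summation over the fluxes}

The variable $y$ is still confined by admissibility. We now replace $I_1$ by a cohomologous form that makes sense for every $y\in\tor$.

On each face we write $P^f=e^{i\sigma^f}e^{iy}$ with $\sigma^f\in\g$ and $|\sigma^f|<\varepsilon$. We take $\varepsilon$ small, so that these plaquettes are admissible for $y\in D'$. We then take $\delta<\varepsilon/2$ so small that $I_1$ is supported in $|\sigma^f|<\varepsilon/2$. The torus acts on $\sigma^f$ by conjugation and leaves $y$ fixed.

Let $K_\sigma$ be the operator of (F1) for $\sigma\mapsto x\sigma$, and define
\begin{equation}
\tilde\cB_W=\la W'(\phi),y\ra+K_\sigma\cO_W^{(1)}[e^{i\sigma}e^{iy}].
\label{Btilde}
\end{equation}
By \eqref{torus}, the pullbacks of $\cO^{(1)}_W[P]$ and $\cB_W$ to $\sigma=0$ are $\la W'(\phi),dy\ra$ and $\la W'(\phi),y\ra$. Thus (F1) gives
\begin{equation}
Q\tilde\cB_W=\cO_W^{(1)}[P],\qquad \cB_W-\tilde\cB_W=QK_\sigma(\cB_W-\tilde\cB_W).
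\end{equation}
Moreover, $\tau_\delta(\mu(P)-\mu(e^{iy}))$ and $\tau_\delta(\sigma)$ are both Thom forms on the disc bundle $\{|\sigma|<\varepsilon\}\times D'$. Their orientations agree at $y=0$ by (M1), and hence everywhere. By (F2), they differ by a $Q$-exact form whose primitive has compact support in $\sigma$.

On each face we interpolate linearly from $\cB_W$ to $\tilde\cB_W$, and from the first Thom form to the second. By \eqref{O1quad}, the $\phi$-dependent part of $\tilde\cB_{W_0}$ is $\la\phi,y+\sigma\ra$. The frequency in $\phi$ thus stays equal to $n_Fy+O(\varepsilon)$ along the interpolation. For small $\varepsilon$, the $\phi$-integrals of all the primitives have compact support in $G^{E'}\times D'$, and $Z$ does not change.

We call the resulting form $I_2$. It is defined and $Q$-closed on all of $G^{E'}\times\tor$, after extension by zero in $\sigma^f$. Its $\phi$-integral against $\Delta\cF_0$ vanishes for $y\notin D'$, again because of the frequency. We can therefore extend the $y$-integral to the whole of $\tor$. The second term of \eqref{Btilde} is periodic in $y$, and so
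\begin{equation}
I_2(\phi;y+k)=e^{-in_F\la W'(\phi),k\ra}I_2(\phi;y),\qquad k\in\Lambda .
\label{quasi}
\end{equation}

We divide $\tor$ into fundamental domains of $\Lambda$ and use the Poisson formula
\begin{equation}
\sum_{k\in\Lambda}\int_\tor d\phi\,H(\phi)\,e^{-in_F\la W'(\phi),k\ra}
=\frac{(2\pi/n_F)^r}{\vol T}\sum_{w\in\Lambda^*/n_F}\frac{H(\phi_w)}{\det W''(\phi_w)}
\end{equation}
for Schwartz functions $H$. At $z_j=0$ this is the ordinary formula. The general case follows from the formal change of variables $w=W'(\phi)$, which is a finite sequence of integrations by parts at each order in $z_j$. In our application the sum over $w$ converges uniformly in $U$ and in $y$ on a fundamental domain. We obtain
\begin{equation}
Z\doteq c_2\frac{(2\pi/n_F)^r}{\vol T}\sum_{w\in\Lambda^*/n_F}
\frac{\Delta(\phi_w)\cF_0(\phi_w)}{\det W''(\phi_w)}\int_{G^{E'}\times T}I_2(\phi_w),
\label{poisson}
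\end{equation}
where \eqref{quasi} ensures that $I_2(\phi_w)$ is a smooth form on the compact manifold $G^{E'}\times T$.

This expression settles the contribution of the walls. If $w$ is fixed by a Weyl reflection, so is $\phi_w$, by the uniqueness of the solution of $W'(\phi_w)=w$. Then $\Delta(\phi_w)=0$, while the integral that multiplies it is finite. Hence only regular $w$ contribute.

\subsection{Integration over the zero modes}

Fix a regular $w$. For small real $z_j$ the series $\phi_w$ converges to a regular element, and we can apply (F3) and then expand in $z_j$. The zero set of the vector field is $T^{E'}\times T$. Its normal bundle is trivial with fiber $(\g/\tor)^{E'}$, so the Euler form is $\pm(\Delta/(2\pi)^p)^{n_F+2h-1}$.

By \eqref{MQ}, the restriction of $\tau_\delta$ to $\tor$ is $\pm\Delta/(2\pi)^p$ times an ordinary Thom form of $\tor$. The $n_F$ faces and the Euler form together give
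\begin{equation}
\pm\bigl(\Delta(\phi_w)/(2\pi)^p\bigr)^{1-2h},
\end{equation}
with a sign independent of $w$.

The remaining Thom forms impose $P^f=e^{iy}$ on every face. The map $U\mapsto(P^f)$ sends $T^{E'}$ onto $\{\prod_fP^f=\zeta\}$, and its fibers are translates of $H^1(\Sigma_h;T)=T^{2h}$. The constraints are therefore transverse. Their solution consists of $n_F^r$ translates of $T^{2h}$, labeled by
\begin{equation}
n_Fy=y_\zeta+k,\qquad k\in\Lambda/n_F\Lambda ,
\end{equation}
whose orientations correspond under translation. On each of them, \eqref{torus} and \eqref{bilinear} reduce the integrand to
\begin{equation}
e^{-i\la w,y_\zeta+k\ra}\ \cP\,\exp\Bigl(i\sum_{l=1}^hW''(\phi_w)(\lambda_0^{2l-1},\lambda_0^{2l})\Bigr).
\end{equation}
The sum of the phases over $k$ is $n_F^r\zeta^{-w}$ if $w\in\Lambda^*$, and zero otherwise. The other factors are translation invariant on $T^{2h}$. For regular $w\in\Lambda^*$ we thus find
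\begin{equation}
\int_{G^{E'}\times T}I_2(\phi_w)\doteq n_F^r\,\zeta^{-w}\Bigl(\frac{\Delta(\phi_w)}{(2\pi)^p}\Bigr)^{1-2h}
(\vol T)^{2h}\bigl(\det W''(\phi_w)\bigr)^h[\cP]_{\phi_w}.
\end{equation}

We substitute this into \eqref{poisson}. The powers of $n_F$ cancel. The summand is Weyl invariant because $\chi_h$ is even and $\zeta$ is central, so the sum is $|\mathfrak W|$ times the sum over $\Lambda_+^*$. Collecting the constants with $n_G=r+2p$, we obtain \eqref{main} and \eqref{norm}. This completes the proof.

\section{Applications of the Localization Formula}
\label{sec:app}

\subsection{Yang-Mills theory on a finite graph}

A Gaussian does not satisfy \eqref{band}. However, at $z_j=0$ the formula \eqref{main} involves only the values of $\cF_0$ on a lattice, and these can be interpolated.

We take $G=U(N)$, $\zeta=1$ and $\mu=2\tan(\Theta/2)$, for which $\|J\|_*=\|J\|_{\rm op}/\pi$. Let $q_v$ be a Schwartz function of one variable with frequencies in $[-\pi b_v,\pi b_v]$, and consider the local insertion
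\begin{equation}
\cF(\Phi)=\prod_v\det q_v(\Phi^v).
\end{equation}
It satisfies the support condition in \eqref{band} with $b=\sum_vb_v$. Indeed, $q_v$ is entire with $|q_v(x)|\le Ce^{\pi b_v|{\rm Im}\,x|}$. For Hermitian $\Phi$ and $\Phi'$, Schur triangularization shows that the eigenvalues $x_i$ of $\Phi+i\Phi'$ obey $\sum_i|{\rm Im}\,x_i|\le\Tr|\Phi'|$. Thus
\begin{equation}
|\det q_v(\Phi+i\Phi')|\le Ce^{\pi b_v\Tr|\Phi'|},
\end{equation}
and the Paley-Wiener-Schwartz theorem places the frequencies in $\|J\|_{\rm op}\le\pi b_v$. Being rapidly decreasing and of bounded bandwidth, $\cF$ is a Schwartz function.

If $b_v>1$, then $q_v$ can take any rapidly decreasing values $c_n$ at the integers. To construct it, choose a smooth $\hat\varphi$ supported in $[-\pi b_v,\pi b_v]$ with $\sum_{k\in\mathbb Z}\hat\varphi(J+2\pi k)=1/2\pi$. Its Fourier transform satisfies $\varphi(n)=\delta_{n0}$, and we put $q_v(x)=\sum_nc_n\varphi(x-n)$.

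Suppose first that $n_F>n_V$, which holds for every triangulation with more than four vertices. We can take all the $b_v$ slightly larger than one and
\begin{equation}
q_v(n)=\exp\Bigl\{-\frac{A_v}2\Bigl(n-\frac{N-1}2\Bigr)^2\Bigr\}
\end{equation}
with arbitrary areas $A_v>0$. The integers $n_1>\cdots>n_N$ label the representation $R$ with highest weight $n_i-N+i$. In terms of the Weyl vector $\rho$, we have $\dim R=\Delta(n)/\Delta(\rho)$ and $C_2(R)=\sum_i(n_i-\frac{N-1}2)^2-|\rho|^2$. With $A=\sum_vA_v$, \eqref{intro} becomes
\begin{equation}
Z={\cal N}\,\Delta(\rho)^{\chi_h}e^{-A|\rho|^2/2}\sum_R(\dim R)^{2-2h}e^{-AC_2(R)/2}.
\label{YM}
\end{equation}
The sum is the partition function of two-dimensional Yang-Mills theory \cite{Migdal,Rusakov}. The Casimir weight reflects our choice of $\cF$, whereas the discrete spectrum and the factor $(\dim R)^{2-2h}$ come from the supersymmetric path integral.

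The same value can be obtained whenever $n_F\ge2$. For $v\ne o$, let $q_v$ be the convolution of $e^{-|x|}$ with a non-zero, non-negative Schwartz function of very small bandwidth. It is a Schwartz function bounded below by a multiple of $e^{-|x|}$. The Gaussian of area $A$ divided by $\prod_{v\ne o}q_v(n)$ still decreases rapidly, and we interpolate it by $q_o$ with $b_o$ slightly larger than one.

\subsection{Complex scalar fields}
\label{sec:complex}

The choice $\bar\Phi=\Phi^\dagger$ defines a different integral in general \cite{MMO1}. We show that the two choices agree when there are no flat directions.

Let $G=SU(N)$ and $\zeta=e^{2\pi ik/N}$ with $k$ coprime to $N$. We use the moment map \eqref{general} with $\epsilon<2\pi/(N^{3/2}n_F)$. Then $L_U$ is injective on the closure of the admissible set. Indeed, a non-zero solution of $L_UX=0$ has eigenspaces of some dimension $0<j<N$ that are mapped to one another by the $U^e$. The determinants of the $P^f$ on these eigenspaces have the product $\zeta^j$, because the edge contributions cancel. The traces of the $\Theta^f$ on them must therefore add up to at least $2\pi/N$ in modulus. This contradicts the bound $n_F\sqrt N\epsilon$. By compactness, $L_U^\dagger L_U$ is bounded below by a positive constant.

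Let $Z_{\mathbb C}$ be the integral \eqref{Z} with $\bar\Phi=\Phi^\dagger$, $\cF=1$ and $m=0$. We use the measure $2\,d{\rm Re}\,\Phi\,d{\rm Im}\,\Phi$ for each component. After the face fields are integrated out, the integrand has Gaussian decay in $\Phi$ and $\mu$. This remains true as the $\kappa_v$ are lowered to zero, since $\Tr[\Phi,\Phi^\dagger]^2\ge0$. The variation is a total derivative in $U$ and $\bar\Phi$, so we may put $\kappa_v=0$.

On the contour \eqref{contour}, the inequality \eqref{support} with $\beta_e=1/2g^2$ on all edges now bounds $X$ directly, for every $m\ge0$. The argument of Sec.~\ref{sec:conv} then allows us to put $m=\kappa_v=0$ in $Z$ as well.

In both integrals, $\bar\Phi$ now appears only in $e^{-\la\bar\Phi,M\Phi\ra}$ with $M=L_U^\dagger L_U/2g^2$, and in a polynomial $\Pi(\bar\Phi)$ coming from the Yukawa terms. The degree of $\Pi$ is at most $n_Gn_E/2$. Gaussian integration on one contour and Fourier inversion on the other give the same rule,
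\begin{equation}
\int e^{-\la\bar\Phi,M\Phi\ra}\,\Pi(\bar\Phi)H(\Phi)=\frac{(2\pi)^{n_Gn_V}}{\det M}\,\Pi(M^{-1}\partial_\Phi)H\Big|_{\Phi=0},
\end{equation}
where $H$ stands for the remaining factors. Therefore $Z_{\mathbb C}$ is given by \eqref{main} for any $\cF$ that satisfies \eqref{band} and $\cF=1+O(\Phi^l)$ with $l>n_Gn_E/2$. An example is $\cF=1-(1-\cF_1(a\Phi))^l$, where $\cF_1$ satisfies \eqref{band} and $\cF_1(0)=1$, and $a>0$ is small.

In particular, for $h\ge2$, $z_j=0$ and $\cP=1$, we can let $a\to0$ by dominated convergence. We obtain
\begin{equation}
Z_{\mathbb C}=\pm{\cal N}\,\Delta(\rho)^{\chi_h}\sum_R\frac{\Tr_R\zeta^{-1}}{(\dim R)^{2h-1}} .
\end{equation}
Up to normalization, this is Witten's expression for the volume of the moduli space of flat connections \cite{Witten}. It arises here from the Sugino action with the single insertion $e^{-i\cO_{\lambda\lambda}}$, at any coupling and without a mass term.

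\section{Conclusion and Discussion}
\label{sec:concl}

We have constructed local solutions of the descent equations for the generalized Sugino model and evaluated their correlators. The quadratic surface operator \eqref{comp} is the non-Abelian compensator sought in \cite{MO}. The formula \eqref{main} turns the formal integral over Cartan zero modes into a convergent sum, in which the graph enters only through the normalization and the allowed bandwidth.

The two compensators play a joint role. The operator $\cO_{\eta\chi}$ ties the scalar field $X$ to the plaquettes, and $\cO_{\lambda\lambda}$ makes the total flux a frequency of $\Phi$. A bound on the frequency then controls both the flat directions and the boundary of the admissible region. The omission of the singular weights follows from the calculation and is not a prescription. It matters even on the torus, where the Vandermonde measure is trivial and $N$ copies of the Abelian result would include weights with coinciding entries.

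Our result has three limitations. It is a statement about the $Q$-closed sector, and does not address the restoration of the other supercharges. The higher surface operators are included to all orders in $z_j$, but not at finite $z_j$. Finally, complex scalar fields are covered only when no admissible gauge field is reducible, which in Sec.~\ref{sec:complex} required an admissibility bound of order $1/n_F$. Otherwise there may be boundary terms at infinity in $\Phi$, which we have not determined.

It would be interesting to compute these terms and to include matter fields. The transgression formulas also extend to simplices of higher dimension, and may be useful for Donaldson-type observables in other lattice models with a scalar supercharge.

\appendix
\section{Examples of the Moment Map}

\subsection{Tangent type}

For $G=U(N)$, the moment map of \cite{MS} is, in our normalization,
\begin{equation}
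\mu=2i\,\frac{1-P}{1+P}=2\tan\frac\Theta2,\qquad D=\{\|\Theta\|_{\rm op}<\pi\}.
\end{equation}
This is the Cayley transform, so (M1) holds. Since $(1+P)^{-1}=\frac12-\frac i4\mu$, the derivative of $\mu$ is polynomially bounded. The map $\mu\mapsto\Theta=2\arctan(\mu/2)$ is Lipschitz for $|\cdot|$, which gives (M2). Each eigenvalue $\theta$ of $\Theta$ obeys $(\pi-|\theta|)\,2\tan(|\theta|/2)\le4$. Hence (M3) holds with $C=4N$ and with $\|\cdot\|$ equal to $\pi$ times the trace norm.

\subsection{Admissibility type}

Sugino's moment map for $U(N)$ is \cite{Sugino2}
\begin{equation}
\mu=\frac{\sin\Theta}{1-|1-P|^2/\epsilon^2},\qquad |1-P|^2\equiv\Tr(1-P)(1-P)^\dagger<\epsilon^2 .
\end{equation}
We take $\epsilon<\sqrt2$. The eigenvalues of $\Theta$ then stay in a compact subinterval of $(-\pi/2,\pi/2)$, and $\sin\Theta$ is a good coordinate. In this coordinate the denominator decreases from one to zero along each ray, which gives (M1). Near the boundary its inverse is bounded by a multiple of $|\mu|$, which gives (M2). We also have
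\begin{equation}
\la\Theta,\mu\ra\ge|\sin\Theta|\,|\mu|,\qquad |\sin\Theta|^2\ge(1-\epsilon^2/4)\,|1-P|^2 .
\end{equation}
The last expression exceeds $\epsilon^2/2$ near the boundary, and $\mu$ is bounded away from it. Thus (M3) holds with $\|X\|=\epsilon|X|/\sqrt2$.

For an arbitrary $G$ and $0<\epsilon<\pi$, one can use
\begin{equation}
\mu=\frac\Theta{1-|\Theta|^2/\epsilon^2},\qquad D=\{|\Theta|<\epsilon\}.
\label{general}
\end{equation}
The conditions (M1) and (M2) follow in the same way. Since $(\epsilon-|\Theta|)|\mu|\le\epsilon^2$, (M3) holds with $\|X\|=\epsilon|X|$.

\end{document}
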